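\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\St}{\widetilde{\mathcal{S}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\smin}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Block Structure Spaces and Geometric Periodicity]{The Block Structure
Spaces of Real Projective Spaces and Geometric Periodicity}
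\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The block structure spaces $F(V)$ of the real projective spaces $\RR P(V)$
form a functor under joins. Macko and Weiss proved that $T_1F(0)$, the value
at $0$ of its first Taylor approximation, is a specified union of components
of the $L$-theory space of the group of order two. We give a shorter proof. A
twisted form of the Cappell--Weinberger periodicity map can be written as an
equation $g(v,y)=h(w)$, where $h$ is a Hopf map, and in this form it commutes
strictly with joins. As a result, no algebraic model of the functor $F$ is
needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{MW}. Let $\sJ$ be the
category of finite-dimensional real inner product spaces and linear isometric
embeddings. Macko \cite{Ma} constructed a continuous functor $F$ on $\sJ$,
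called $F^g$ in \cite{MW}, such that $F(V)$ is a model for the topological
block structure space $\St(\RR P(V))$. Morphisms act by a block version of
Wall's join construction. He showed that $F$ agrees in dimensions $\ge6$ with
its first Taylor approximation $T_1F$ in the sense of orthogonal calculus
\cite{We}. In that range one therefore has a natural homotopy fibration
sequence
\begin{equation}\label{taylor}
\Omega^\infty[(S(V)_+\wedge\mathbf{\Theta})_{h\mathrm{O}(1)}]
\to T_1F(0)\to F(V),
\end{equation}
where $\mathbf{\Theta}$ is the first derivative spectrum. Macko and Weiss
determined the middle term \cite[Theorem 2]{MW}.

\begin{thmone}
There is a homotopy fibration sequence
\[
T_1F(0)\longrightarrow\bL_0(\ZZ[\ZZ_2]^+)
\xrightarrow{\ \tilde\sigma/8\ }\ZZ .
\]
\end{thmone}

Here $\bL_n(\ZZ[\ZZ_2]^+)$ is the quadratic $L$-theory space whose $k$-th
homotopy group is the oriented surgery obstruction group $L_{n+k}(\ZZ_2^+)$,
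and $\tilde\sigma$ is the signature of the transfer to the trivial group.

The plan of \cite{MW} is to compare $F(V)$ with the homotopy fiber of a map
from $F(V\oplus W)$ to the space of normal invariants of $\RR P(W)$, for a
suitable fixed $W$. We keep this plan. For a single $V$ the comparison is a
form of periodicity in surgery theory. The difficulty is to make it natural in
$V$. Macko and Weiss do so by rebuilding the functor in algebra. This takes
joins of dissected chain complexes, a Kan extension from a category of
combinatorial spheres, a derived induction procedure, and finally a
multiplicative comparison of geometry with algebra through a series of
intermediate functors. We know of no other proof.

We replace all of these constructions by one formula. A structure on
$\RR P(V)$ can be presented, uniquely up to contractible choice, as the zero
set of a map $g(v,y)\in D^9$ which is even in $v$, where $y\in D^9$. Let
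$h\colon W=\RR^{16}\to\RR^9$ be the quadratic Hopf map. Our comparison is
\[
\{\,g(v,y)=0\,\}\quad\longmapsto\quad\{\,g(v,y)=h(w)\,\}.
\]
A join merely adds variables on which $g$ does not depend, so naturality is
evident. Everything else can be checked for one vector space, or one inclusion,
at a time. Algebraic surgery is used only at the level of homotopy groups. The
price is an appeal to the classical embedding and unknotting theorems in
codimension at least three. Like \cite{MW} we use Macko's theorem; we use no
result of \cite{MW} itself.

Realizing Siebenmann periodicity by a Hopf fibration branched along an embedded
manifold is an idea of Cappell and Weinberger \cite{CW}. It was developed for
topological manifolds by Hutt \cite{Hu} and by Crowley and Macko \cite{CM}. Our
proof of Proposition~\ref{formula} follows their method of completing a disc
bundle to a bundle of projective planes. The description of branched fibrations
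as pullbacks goes back to Kauffman and Neumann \cite{KN}. What is added here is
the twist by $w\mapsto-w$, the strict compatibility with joins, and the
application to $T_1F(0)$.

\begin{rem}
In \cite{MW} the theorem is also stated for the auxiliary algebraic functor
$F^a$. That functor is $4$-periodic and agrees with $F$ in high dimensions up
to components, so Theorem 1 gives back
$T_1F^a(0)\simeq\Omega^4T_1F(0)\simeq\bL_0(\ZZ[\ZZ_2]^+)$. We do not discuss
the supplementary remark of \cite{MW} on infinite loop structures in
\eqref{taylor}.
\end{rem}

Section~\ref{sec-proof} deduces Theorem 1 from three statements A, B and C, the
last of which is Macko's theorem. Section~\ref{sec-surgery} lists the results
that we quote. Sections~\ref{sec-joins} and~\ref{sec-equations} contain the
constructions and the proof of Theorem A. Theorem B is proved in
sections~\ref{sec-periodicity} and~\ref{sec-normal}.

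\section{Proof of Theorem 1}\label{sec-proof}

An \emph{equivalence} is a weak homotopy equivalence. Fix an oriented $W$ in
$\sJ$ of dimension $16$. We shall construct continuous functors $G$ and $Z$ on
$\sJ$. The first is a more flexible model of $F$, and the second is the space
of the maps $g$ mentioned above.

\begin{thmA}
There are natural maps $F(V)\to G(V)\xleftarrow{\ \flat\ }Z(V)$ which are
equivalences for $\dim(V)\ge6$.
\end{thmA}

\begin{thmB}
There is a natural map $\sharp\colon Z(V)\to G(V\oplus W)$ with the following
properties for $\dim(V)\ge6$.
\begin{enumerate}
\item For each inclusion $V\subset V'$, the square
\[
\begin{CD}
Z(V) @>\sharp>> G(V\oplus W)\\
@VVV @VVV\\
Z(V') @>\sharp>> G(V'\oplus W)
\end{CD}
\]
is homotopy cartesian.
\item The homotopy pullback of $Z(V)\to G(V\oplus W)\leftarrow G(W)$ is
equivalent to the union of the components of $\bL_0(\ZZ[\ZZ_2]^+)$ on which
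$\tilde\sigma=0$.
\end{enumerate}
\end{thmB}

\begin{thmC}[Macko \cite{Ma}]
The map $F(V)\to T_1F(V)$ is an equivalence for $\dim(V)\ge6$.
\end{thmC}

\begin{proof}[Proof of Theorem 1]
Recall that $T_1E=\operatorname{hocolim}_n\tau_1^nE$, where
\[
\tau_1E(V)=\operatorname*{holim}_{0\ne U\subset\RR^2}E(V\oplus U).
\]
Base points play no part in this formula. It shows that $T_1$ preserves
homotopy cartesian squares and commutes with shifts of the variable. It also
shows that $T_1E$ depends only on the values of $E$ in large dimensions, since
$\tau_1^nE$ involves only dimensions $\ge n$. Thus Theorem A gives
$T_1F\simeq T_1G\simeq T_1Z$, and Theorem C holds for $G$ and $Z$ as well.

Fix $V$ of dimension $6$. The square of Theorem B for the inclusion
$U\subset U\oplus V$ is a square of functors of $U$, homotopy cartesian when
$\dim(U)\ge6$. Applying $T_1$ and setting $U=0$, we get a homotopy cartesian
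square
\[
\begin{CD}
T_1Z(0) @>>> T_1G(W)\\
@VVV @VVV\\
T_1Z(V) @>>> T_1G(V\oplus W).
\end{CD}
\]
By Theorem C, the space $T_1F(0)\simeq T_1Z(0)$ is therefore the homotopy
pullback in part (2) of Theorem B.
\end{proof}

\section{Overview of the tools from surgery}\label{sec-surgery}

We work with compact topological manifolds. A \emph{submanifold} $Y\subset Q$
is locally flat and satisfies $Y\cap\partial Q=\partial Y$. Let $A$ be a
product of closed manifolds, discs and simplices, with its obvious faces. A
\emph{block} over $A$ is a manifold ad with these faces. Thus it has, for each
face $\alpha$ of $A$, a face which is a manifold of dimension $\dim(\alpha)$
bounded by the union of the smaller faces. By collaring, a block is locally
modelled on $\RR^a\times[0,\infty)^b$, and a facewise submanifold of
codimension $c$ on $(\RR^{a+c},\RR^a)\times[0,\infty)^b$.

We use freely the Poincar\'e conjecture in dimensions $\ge5$, transversality,
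the $s$-cobordism theorem and the $\pi$-$\pi$ theorem \cite{KS,FQ,Wa}. The
manifolds whose structure spaces we consider have fundamental group $\ZZ_2$ or
$\ZZ_2\times\ZZ$. Both groups have trivial Whitehead group \cite{Ba}.

\medskip\noindent\textbf{The surgery fibration.}
The $k$-simplices of the $\Delta$-set $\St(X)$ are facewise homotopy
equivalences from blocks to $X\times\Delta^k$ which are homeomorphisms over a
neighborhood of $\partial X\times\Delta^k$. Using degree one normal maps
instead gives $\sN(X)$. This is equivalent to the space of maps
$(X,\partial X)\to(\mathrm{G}/\mathrm{TOP},*)$, in such a way that transverse
preimages correspond to restrictions of maps. For connected $X$ of dimension
$n\ge5$ there is a homotopy fibration sequence
\begin{equation}\label{surgery}
\St(X)\to\sN(X)\to\bL_n(\ZZ[\pi_1X]^w),
\end{equation}
natural for embeddings of codimension zero \cite{Qu}, \cite[\S18]{Ra}.
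Moreover $\Omega\bL_n\simeq\bL_{n+1}$ and $\bL_{n+4}\simeq\bL_n$.

\medskip\noindent\textbf{Embeddings.}
We need the following case of the relative
Browder--Casson--Haefliger--Sullivan--Wall theorem. See \cite[\S11]{Wa}, and
\cite{RS,Pe} for the passage to topological manifolds. The same theorem
underlies the construction in \cite{CW,CM}.

\begin{thm}\label{embedding}
Let
$e\colon(M\times D^9;\partial M\times D^9,M\times S^8)\to
(Q;\partial_0Q,\partial_1Q)$
be a simple homotopy equivalence of manifold triads. Let
$j\colon(M,\partial M)\to(Q,\partial_0Q)$ be homotopic to $e|M\times0$, and
suppose that $j$ embeds $\partial M$ as a submanifold of $\partial_0Q$. Then
$j$ is homotopic rel $\partial M$ to an embedding of $M$ as a submanifold of
$Q$.
\end{thm}

We also need Stallings' theorem \cite{St} that a locally flat sphere of
codimension at least $3$ in $S^n$ is unknotted, for $n\ge5$.

\medskip\noindent\textbf{The structure invariant.}
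Let $P$ be a triangulated real projective space of dimension $m\ge5$. Let
$\bbS_{n+1}(P)$ be Ranicki's cobordism group of $n$-dimensional quadratic
complexes over $P$ which are locally Poincar\'e and have contractible assembly
\cite{Ra}. We twist by the orientation character of $P$ and impose no
connectivity condition, so that shifting complexes by two degrees identifies
$\bbS_{n+1}(P)$ with $\bbS_{n+5}(P)$. By \cite[Theorem 4.5]{We2},
symmetrization is an isomorphism from this group to its symmetric analogue. We
may therefore calculate with symmetric complexes.

Let $X$ be an $n$-manifold with a map to $P$ and an identification of its
orientation system with the one pulled back from $P$. There is a map
\[
s\colon\pi_0\St(X)\to\bbS_{n+1}(P)
\]
which takes a structure to the system of its kernel complexes over the dual
cells of $P$ \cite[\S18]{Ra}. In particular $s(f)=0$ if $f$ is a homotopy
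equivalence over each dual cell, and $s(f)$ is unchanged if we enlarge $X$ and
extend $f$ by a homeomorphism. We use two further properties.
\begin{itemize}
\item[(S1)] For composable structures, $s(f\circ f')=s(f)+s(f')$.
\item[(S2)] If $X\to P$ is a homotopy equivalence and $n>m$, then $s$ is
bijective. If $X=P$, then $s$ is injective, and its image consists of the
classes having signature zero over a dual $0$-cell.
\end{itemize}
The first is \cite[Theorem 2.3]{Ra3}; it expresses a splitting of the kernels
over each dual cell, and so holds rel boundary too. For the second, $s$ is a
bijection onto the $1$-connective version of $\bbS_{n+1}(P)$ by
\cite[Theorem 18.5]{Ra}, \cite[Proposition 1.1]{Ra3}. The two versions differ
by the twisted homology of $P$ with coefficients in
$\bL_\bullet/\bL_\bullet\langle1\rangle$. That homology is zero in degrees
$>m$ and is $L_0(\ZZ)\cong\ZZ$ in degree $m$.

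\section{Joins of structures on discs}\label{sec-joins}

The unit disc $D(V)$ and the unit sphere $S(V)$ carry the involution
$v\mapsto-v$.

\begin{defn}\label{def-G}
A $k$-simplex of the $\Delta$-set $G(V)$ is a block $X$ over
$D(V)\times\Delta^k$ with a face-preserving involution, together with an
equivariant face-preserving map
\[
q=(q_V,q_\Delta)\colon X\to D(V)\times\Delta^k .
\]
We require that $q$ be an ordinary homotopy equivalence on each face, and that
the face $M\subset X$ belonging to $S(V)\times\Delta^k$ be all of
$q_V^{-1}(S(V))$.
\end{defn}

A morphism $\xi\colon V\to V'$ of $\sJ$ acts by pulling $q$ back along the
orthogonal projection $\xi^*\colon D(V')\to D(V)$. We call this the
\emph{join}. For $V'=V\oplus U$ the pullback is
\begin{equation}\label{join}
\{(x,u)\in X\times U : |u|\le\rho(x)\},\qquad\rho=(1-|q_V|^2)^{1/2}.
\end{equation}

\begin{lem}\label{lem-join}
The join of a simplex of $G(V)$ is a simplex of $G(V')$.
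\end{lem}

\begin{proof}
Rescaling $u$ shows that, up to homeomorphism over $X$, the space
\eqref{join} depends only on the zero set $M$ of $\rho$. In a chart of $X$ we
may therefore take $\rho$ to be either $1$ or a coordinate $x_1\in[0,\infty)$.
Since $\{(x_1,u):|u|\le x_1\}$ is a topological half-space, we obtain a block.
It is homotopy equivalent to $X$, and its part over $S(V')$ is the pushout of
$X\times S(U)\leftarrow M\times S(U)\to M$. The same descriptions hold for the
target and for each face of $\Delta^k$. Hence the new map is a homotopy
equivalence on each face.
\end{proof}

To make pullback strictly functorial, we name a point of $X$ by the smallest
face of $\Delta^k$ to which it belongs, its image under $q$, and a label in
$V\oplus\RR^\infty$. Joins act on labels by $\xi\oplus\id$. The labels have no
other purpose.

\medskip\noindent\textbf{Continuity.}
Define $G(V)_p$ by replacing $\Delta^k$ with $\Delta^k\times\Delta^p$ in
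Definition~\ref{def-G}, and asking that the faces of $X$ belonging to faces of
$\Delta^p$ be full preimages, as $M$ is. Simplicial operators in $p$ act by
pullback. For a degeneracy the pullback has the form $\{0\le u\le\rho(x)\}$,
and the proof of Lemma~\ref{lem-join} applies. A singular $p$-simplex
$(\xi_s)$ of morphisms $V\to V'$ acts by pullback along
$(v,t,s)\mapsto(\xi_s^*v,t,s)$; the lemma applies because the family lifts to
$\mathrm{O}(V')$. This gives a simplicially enriched functor, and as usual we do
not distinguish such functors from continuous ones.

Structures extend from a horn to its cell by taking the product with an
interval. Hence $G(V)$ is Kan, and restriction to a vertex of $\Delta^p$ is an
equivalence $G(V)_p\to G(V)$. The variable $p$ thus does not affect homotopy
types, and we suppress it.

\begin{lem}\label{lem-G}
For $\dim(V)\ge6$, the map $G(V)\to\St(\RR P(V))$ given by
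$X\mapsto M/\ZZ_2$ is an equivalence. There is a natural map $F(V)\to G(V)$
which is an equivalence in the same range.
\end{lem}

\begin{proof}
Take a $k$-simplex of $\St(\RR P(V))$ with a lift of its boundary to $G(V)$.
Together they give a closed manifold with involution and an equivariant map to
$\partial(D(V)\times\Delta^k)$ which is a homotopy equivalence. The manifold is
then a sphere. The cone on this map is a lift of the simplex. This proves the
first statement.

A $k$-simplex in Macko's model \cite[\S2]{Ma} is given by a block involution
$T$ of $V\times\Delta^k$ and an equivariant block map
$f\colon(V\times\Delta^k,T)\to(V\times\Delta^k,-1\times\id)$, with chosen models
for the faces. Both $T$ and $f$ preserve the norm of $V$, and $f$ is a homotopy
equivalence at each radius. The inclusion $V\subset V\oplus U$ acts by
$(T,f)\mapsto(T\times-1,f\times\id_U)$. Restricting to $D(V)\times\Delta^k$
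gives a simplex of $G(V)$, in which we label $(v,t)$ by $(v-f_V(v,t),t)$.
Likewise a continuous family over $\Delta^p$ gives a simplex of $G(V)_p$. As
$f$ preserves norms, the product with $U$ restricts to \eqref{join}. So we have
a natural map $F\to G$. It commutes with restriction to the unit sphere, which
identifies $F(V)$ with $\St(\RR P(V))$ by \cite[\S\S1--2]{Ma}.
\end{proof}

\section{Structures given by equations}\label{sec-equations}

Regard $W$ as the space of pairs of octonions and put
\[
h\colon W\to\RR^9,\qquad h(a,b)=(|a|^2-|b|^2,\,2a\bar b).
\]
Then $|h(w)|=|w|^2$ and $h(-w)=h(w)$. Away from the origin $h$ is a bundle
with fiber $S^7$. For a space $X$ with a double covering $\widetilde X$ and a
$\ZZ_2$-space $K$, write $X\ltimes K=\widetilde X\times_{\ZZ_2}K$.

\begin{lem}\label{branched}
Let $Q$ be a manifold with a double covering, and let $g\colon Q\to D^9$ be a
map whose zero set $Y$ is a submanifold of codimension $9$. Suppose that
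$Y\to Q$ is a homotopy equivalence and that $g/|g|$ has degree $\pm1$ on the
small spheres linking $Y$. Then
\[
Q^\sharp=\{[x,w]\in Q\ltimes D(W): g(x)=h(w)\}
\]
is a manifold whose boundary is the preimage of $\partial Q$, and the
projection $Q^\sharp\to Q$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The projection is an $S^7$-bundle over $Q\smin Y$ and is bijective over $Y$.
Take a chart $O\times(\RR^9,0)$ of $(Q,Y)$ with $O$ contractible. After a
reflection of $\RR^9$ if necessary, $g/|g|$ is homotopic on
$O\times(\RR^9\smin0)$ to the radial projection. So the bundle is isomorphic
there to $\id\times h\colon O\times(W\smin0)\to O\times(\RR^9\smin0)$. Both
projections to $O\times\RR^9$ are proper, so the isomorphism extends by the
identity of $O$ to a chart $O\times(W,0)$ of $(Q^\sharp,Y)$. This proves the
first assertion.

Removing $Y$ from $Q$ or $Q^\sharp$ does not change $\pi_0$ or $\pi_1$, and
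$S^7$ is simply connected. Hence $Y$, $Q$, $Q^\sharp$ and the two complements
have the same fundamental groupoid, up to equivalence. For all local
coefficients we have $H^*(Q,Y)=0$, so by duality
\begin{equation}\label{acyclic}
H_*(Q\smin Y,\partial Q\smin Y)=0 .
\end{equation}
The spectral sequence of the $S^7$-bundle gives
$H_*(Q^\sharp\smin Y,\partial Q^\sharp\smin Y)=0$, and duality in $Q^\sharp$
gives $H^*(Q^\sharp,Y)=0$. Thus $Y\to Q^\sharp$ is a homotopy equivalence, and
so is the projection.
\end{proof}

\begin{defn}
Let $A$ be a product of closed manifolds, discs and simplices. An
\emph{equation} on $A$ is a map $g\colon A\times D^9\to D^9$ such that
\begin{enumerate}
\item $g^{-1}(S^8)=A\times S^8$, and $g(a,y)=y$ near $A\times S^8$;
\item for each face $\alpha$ of $A$, the zero set of $g$ in $\alpha\times D^9$
is a submanifold of codimension $9$ which projects to $\alpha$ by a homotopy
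equivalence.
\end{enumerate}
We write $g^\flat\colon g^{-1}(0)\to A$ for the projection.
\end{defn}

Lemma~\ref{branched} applies to each $Q=\alpha\times D^9$. Indeed, the pullback
under $g$ of the generator of $H^9(D^9,D^9\smin0)$ is on each component a
multiple of the Thom class of the zero set. It takes the value $1$ on the discs
$a\times D^9$, so the multiple is $\pm1$. Given a double covering of $A$, we
therefore get a facewise homotopy equivalence of blocks
\[
g^\sharp\colon(A\times D^9)^\sharp\to A\ltimes D(W)
\]
by forgetting $y$. By (1) it is a homeomorphism over a neighborhood of
$A\ltimes S(W)$.

From now on $N$ denotes either a real projective space $P$ of dimension at
least $5$, or $P\times S^k$ with $k\ge1$. It has the double covering induced
from $P$. Let $\sZ(N)$ be the $\Delta$-set of equations on
$N\times\Delta^\bullet$. It is Kan, again by taking products with an interval,
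and we have maps
\[
\St(N)\xleftarrow{\ \flat\ }\sZ(N)\xrightarrow{\ \sharp\ }\St(N\ltimes D(W)).
\]

\begin{lem}\label{lem-flat}
The map $\flat\colon\sZ(N)\to\St(N)$ is an equivalence. Moreover, every closed
submanifold of $N\times D^9$ which projects to $N$ by a homotopy equivalence is
the zero set of an equation.
\end{lem}

\begin{proof}
Let $f\colon M\to A=N\times\Delta^l$ be a simplex of $\St(N)$ whose boundary is
presented by equations $g$ on the faces of $\partial A$. Put $Q=A\times D^9$.
The inclusion $\partial M\subset\partial A\times D^9$ extends to a map $M\to Q$
lifting $f$. By Theorem~\ref{embedding} we can deform it rel $\partial M$ to an
embedding, with image $Y$. It suffices to extend $g$ to an equation with zero
set $Y$, since then $g^\flat$ is homotopic to $f$ rel boundary. The case $l=0$
of this extension is the second assertion.

Set $g(a,y)=y$ on a thin closed collar of $A\times S^8$. By \eqref{acyclic}
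all obstructions to extending $g/|g|$ to a map $Q\smin Y\to S^8$ vanish. By
Tietze's theorem $|g|$ extends to a function $Q\to[0,1]$ which is $0$ exactly
on $Y$ and $1$ exactly on $A\times S^8$. The product of the two extensions is
the required equation.
\end{proof}

\begin{defn}
A $k$-simplex of $Z(V)$ is an equation $g$ on $D(V)\times\Delta^k$ with
$g(-v,t,y)=g(v,t,y)$. A morphism $\xi\colon V\to V'$ acts by
$(\xi g)(v,t,y)=g(\xi^*v,t,y)$.
\end{defn}

The proof of Lemma~\ref{lem-join}, carried out in charts of pairs, shows that
$\xi g$ is an equation. We make $Z$ continuous exactly as we did $G$. The
natural maps of Theorems A and B are
\begin{align*}
\flat\colon Z(V)&\to G(V), & g&\mapsto\{(v,t,y): g(v,t,y)=0\},\\
\sharp\colon Z(V)&\to G(V\oplus W), &
g&\mapsto\Big\{(v,w,t,y): g\Big(\frac{v}{\sqrt{1-|w|^2}},\,t,\,y\Big)=h(w)\Big\}.
\end{align*}
For $|w|=1$ the last equation is to be read as $y=h(w)$, which is what it says
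for $|w|$ close to $1$. In both cases $q$ forgets the label $y$, and the
involution changes the signs of $v$ and $w$.

To see that the second formula defines a simplex of $G(V\oplus W)$, use the map
\begin{equation}\label{collapse}
D(V)\times D(W)\to D(V\oplus W),\qquad(v,w)\mapsto(\sqrt{1-|w|^2}\,v,\,w),
\end{equation}
which collapses $D(V)\times S(W)$ to $S(W)$. Our structure is obtained from
$g^\sharp$, for the trivial double covering, by making this collapse in source
and target. The collapse takes place where $g^\sharp$ is a homeomorphism, so
the result is still a facewise homotopy equivalence of blocks.

Both formulas commute strictly with joins, because on either side a join
substitutes $\xi^*v$ for $v$.

\begin{lem}\label{lem-Z}
For $\dim(V)\ge6$, restriction to $S(V)$ is an equivalence
$Z(V)\to\sZ(\RR P(V))$.
\end{lem}

\begin{proof}
Regard $A=D(V)\times\Delta^k$ as a convex body with its center at the origin.
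We must extend an even equation $g$ from $\partial A$ to $A$. Put $g(a,y)=y$
for $|y|\ge1$, and define
\[
g(\lambda a,y)=\lambda\,g(a,y/\lambda)\quad(a\in\partial A,\ 0<\lambda\le1),
\qquad g(0,y)=y .
\]
This is continuous since $|g(\lambda a,y)-y|\le2\lambda$. It is even and
satisfies (1). Its zero set is the cone on the given zero set, which is a
locally flat homotopy sphere of codimension $9$ in the sphere
$\partial(A\times D^9)$. By the Poincar\'e conjecture and Stallings' theorem,
the cone is a locally flat disc. So (2) holds too.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Lemmas~\ref{lem-G}, \ref{lem-flat} and~\ref{lem-Z}.
\end{proof}

\section{Periodicity}\label{sec-periodicity}

Let $K=D(W)\cup_hS^8$ be the Cayley plane, oriented to have signature $1$. The
involution $-1$ of $D(W)$ induces a smooth involution of $K$ which preserves
the orientation and fixes $S^8$. A homotopy equivalence of closed manifolds
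$f\colon M\to N$ induces one $f_K\colon M\ltimes K\to N\ltimes K$. Put
$n=\dim(N)$ and identify $\bbS_{n+17}(P)$ with $\bbS_{n+1}(P)$.

\begin{lem}\label{product}
We have $s(f_K)=s(f)$.
\end{lem}

\begin{proof}
Let $(C,\varphi)$ be the symmetric Poincar\'e complex of an equivariant ordered
triangulation of $K$. The involution preserves $\varphi$, so $(C,\varphi)$
defines a local system on $P$. Over each dual cell, $f_K$ is the product of $f$
with $K$. By the natural Eilenberg--Zilber equivalence, the symmetric kernel of
$f_K$ is therefore that of $f$ tensored with this local system; compare
\cite[\S8]{Ra2}.

Let $C'$ be the quotient of $C$ which agrees with $C$ below degree $8$, is
$C_8/\partial C_9$ in degree $8$, and vanishes above. It is degreewise free.
Its cycles of degree $8$ form the group $H_8(K)=\ZZ e$, on which the involution
is trivial. Since $C'\otimes C'$ vanishes above degree $16$, the image of
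$\varphi$ has just one component, the cycle $e\otimes e$. Thus
\[
(C,\varphi)\oplus(\ZZ e,-e\otimes e)\longrightarrow C'
\]
is a strictly equivariant $17$-dimensional symmetric pair, with zero relative
structure. The map is onto in homology, with kernel generated by $([K],0)$ and
$(e,-e)$. These are the duals of the generators of $H^0(C')$ and $H^8(C')$, so
the pair is Poincar\'e. Tensoring it with the kernel of $f$ gives a cobordism,
with contractible assembly, from the kernel of $f_K$ to the kernel of $f$
shifted by eight degrees.
\end{proof}

\begin{prop}\label{formula}
For every equation $g$ on $N$ we have $s(g^\sharp)=s(g^\flat)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-flat}, both sides depend only on the class of $g^\flat$ in
$\pi_0\St(N)$. Represent this class by a map $f\colon M\to N$ transverse to the
dual cells of $P$, and let $M[\sigma]$ be their preimages. We first choose an
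equation adapted to these pieces.

Put $Q=N\times D^9$, and let
\[
r=(r_1,r_2)\colon(Q,\partial Q)\to M\times(D^9,S^8)
\]
be a homotopy inverse of $f\times\id$, transverse to the pieces
$M[\sigma]\times D^9$. Call their preimages $Q[\sigma]$, and put
$\partial_1Q[\sigma]=Q[\sigma]\cap\partial Q$. We can arrange that every
\[
r\colon(Q[\sigma],\partial_1Q[\sigma])\to M[\sigma]\times(D^9,S^8)
\]
is a simple homotopy equivalence. Indeed, the targets have dimension at least
$9$ and satisfy the $\pi$-$\pi$ condition. Applying the $\pi$-$\pi$ theorem to
them in order of increasing dimension gives a normal bordism from $r$ to a map
with this property. One more application makes the bordism an $s$-cobordism of
pairs, hence a homotopy.

Choose a homotopy inverse $M\to Q$ of $r_1$ respecting the pieces. By
Theorem~\ref{embedding}, again in order of increasing dimension, we can deform
it to an embedding which makes each $M[\sigma]$ a submanifold of $Q[\sigma]$.
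Its projection to $N$ is homotopic to $f$. By Lemma~\ref{lem-flat} we may
assume that its image is the zero set of $g$. The linking spheres of
$M[\sigma]$ in $Q[\sigma]$ are linking spheres of $M$ in $Q$, so
Lemma~\ref{branched} applies to every $Q[\sigma]$.

Let $X$ be the image of $Q^\sharp$ in $Q\ltimes K$. It is obtained by
collapsing the fibers of the sphere bundle $\partial Q^\sharp\to\partial Q$, or
equivalently by attaching the associated disc bundle. So $X$ is a closed
manifold, dissected into manifolds $X[\sigma]$ lying over the $Q[\sigma]$. The
projection $Q\to N$ and the map $r_1\colon Q\to M$ induce maps
\[
\bar g\colon X\to N\ltimes K,\qquad\psi\colon X\to M\ltimes K .
\]
The first is $g^\sharp$ extended by a homeomorphism of disc bundles. Since
$fr_1$ is homotopic to the projection, $\bar g$ is homotopic to
$f_K\circ\psi$.

The map $\psi\colon X[\sigma]\to M[\sigma]\ltimes K$ is the map between the
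pushouts of the rows in
\[
\begin{CD}
Q[\sigma]^\sharp @<<< (\partial_1Q[\sigma])^\sharp @>>> \partial_1Q[\sigma]\\
@VVV @VVV @VV{(r_1,g)}V\\
M[\sigma]\ltimes D(W) @<<< M[\sigma]\ltimes S(W) @>h>> M[\sigma]\times S^8 .
\end{CD}
\]
The left vertical map is a homotopy equivalence by Lemma~\ref{branched}. So is
the right one, because $g|\partial Q$ is the projection to $S^8$ and hence is
homotopic to $r_2|\partial Q$. So is the middle one, because the right square
is a pullback of sphere bundles. Thus $\psi$ is a homotopy equivalence over
each dual cell, and $s(\psi)=0$. Now (S1) and Lemma~\ref{product} give
\[
s(g^\sharp)=s(\bar g)=s(f_K)+s(\psi)=s(f)=s(g^\flat).\qedhere
\]
\end{proof}

Put $E=P\ltimes D(W)$. The \emph{fiber signature} of a structure on $E$ is the
signature of the transverse preimage of a fiber $D(W)$.

\begin{prop}\label{periodicity}
The map $\sharp\colon\sZ(P)\to\St(E)$ is an equivalence onto the union of the
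components of fiber signature zero.
\end{prop}

\begin{proof}
The fiber signature is the signature of the kernel over a dual $0$-cell. So
the statement about $\pi_0$ follows from Lemma~\ref{lem-flat}, (S2) and
Proposition~\ref{formula} with $N=P$.

Let $k\ge1$, let $X$ be $P$ or $E$, and let $f\colon X'\to X$ be a vertex of
$\St(X)$. Composition with $f$ identifies $\pi_0\St(X'\times D^k)$ with
$\pi_k(\St(X),f)$. The element corresponding to $f'$ extends by $f$ to a
structure on $X\times S^k$. By (S1), the invariant of that structure is
$s(f\times\id_{S^k})+s(f')$. By (S2), this invariant gives a bijection
\[
\pi_k(\St(X),f)\to\bbS_{\dim(X)+k+1}(P).
\]
In the same way an element of $\pi_k(\sZ(P),g)$ extends to an equation on
$P\times S^k$, compatibly with $\flat$ and $\sharp$.
Proposition~\ref{formula} for $N=P\times S^k$ says that $\flat$ and $\sharp$
agree on $\pi_k(\sZ(P),g)$ under these bijections. Since $\flat$ is an
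equivalence, $\sharp$ is bijective on $\pi_k$ at every base point.
\end{proof}

\section{Normal invariants and the proof of Theorem B}\label{sec-normal}

For any $V$, including $V=0$, let $H(V)$ be the homotopy fiber of the composite
\[
\eta\colon G(V\oplus W)\xrightarrow{\ \simeq\ }\St(\RR P(V\oplus W))
\to\sN(\RR P(V\oplus W))\to\sN(\RR P(W)).
\]
We take the fiber over the contractible subspace of homeomorphisms. Let
$B(V)\subset G(V\oplus W)$ consist of the simplices which are homeomorphisms
over a neighborhood of $S(W)\times\Delta^k$. Constant paths define a map
$B(V)\to H(V)$, and $\sharp$ takes $Z(V)$ into $B(V)$.

A point of $H(V)$ is represented by a structure $q\colon X\to D(V\oplus W)$,
transverse to $S(W)$ on the boundary, and a normal bordism $R$ from
$q^{-1}(S(W))/\ZZ_2\to\RR P(W)$ to a homeomorphism. Forget the involution and
make $q$ transverse to $D(W)$, rel boundary. Define
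\[
\delta=\operatorname{sign}\big(q^{-1}(D(W))\cup\widetilde R\cup D(W)\big),
\]
the signature of a closed oriented $16$-manifold. The same construction on a
path gives a bordism, so $\delta$ is a function on $\pi_0H(V)$. Let $H^0(V)$ be
the union of the components where $\delta=0$.

We do not need to make $H$ a functor. It is enough to treat one inclusion.

\begin{lem}\label{compatible}
Let $V\subset V'$. After replacing its terms by equivalent ones, there is a
commutative diagram
\[
\begin{CD}
B(V) @>>> H(V) @>>> G(V\oplus W)\\
@VVV @VVV @VVV\\
B(V') @>>> H(V') @>>> G(V'\oplus W)
\end{CD}
\]
whose outer vertical maps are joins. The right square is homotopy cartesian,
and remains so when $H$ is replaced by $H^0$.
\end{lem}

\begin{proof}
In both rows keep only the simplices whose restriction to the unit sphere is
transverse to $S(W)$. In the upper row ask also that $q$ be radial on an
equivariant collar of the face $M$. The involution is free near $M$, so the
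relative transversality and collaring theorems show that the homotopy types of
$G$ and $B$ are unchanged.

By \eqref{join}, the join of such a simplex $q$ is transverse to
$D(V\oplus W)$ and to $S(V\oplus W)$, with preimage $q$ itself. In particular
$q$ and its join have the same transverse preimage of $S(W)$. The bundle data
covering a homotopy equivalence are a contractible choice; choose them in the
lower row and restrict them to the upper row. Then $\eta$ commutes with the
join. This gives the diagram and shows that the right square is homotopy
cartesian. The transverse preimage of $D(W)$ is also unchanged by the join, so
$\delta$ is preserved. Hence $H^0(V)$ is the preimage of $H^0(V')$.
\end{proof}

\begin{lem}\label{large}
For $\dim(V)\ge6$, the map $\sharp$ induces an equivalence $Z(V)\to H^0(V)$.
\end{lem}

\begin{proof}
Let $P=\RR P(V)$ and $E=P\ltimes D(W)$. The map \eqref{collapse} identifies the
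interior of $E$ with $\RR P(V\oplus W)\smin\RR P(W)$. Restriction to the unit
sphere gives a map $B(V)\to\St(E)$, which is an equivalence by the coning
argument of Lemma~\ref{lem-G}. Since $E$ and $\RR P(V\oplus W)$ have the same
fundamental group, \eqref{surgery} shows that
\[
\begin{CD}
\St(E) @>>> \St(\RR P(V\oplus W))\\
@VVV @VVV\\
\sN(E) @>>> \sN(\RR P(V\oplus W))
\end{CD}
\]
is homotopy cartesian. As $E/\partial E=\RR P(V\oplus W)/\RR P(W)$, the space
$\sN(E)$ is the homotopy fiber of the restriction map to $\sN(\RR P(W))$.
Therefore $B(V)\to H(V)$ is an equivalence.

For a vertex $q$ of $B(V)$ the bordism $R$ is a product, so $\delta$ is the
signature of $q^{-1}(D(W))$. Choose $v_0\in S(V)$ and consider the half-disc
$\{(tv_0,w)\in D(V\oplus W):t\ge0\}$. Its boundary is the union, along $S(W)$,
of $D(W)$ and a fiber of $E$. Its transverse preimage shows that $\delta$ is
the fiber signature, up to sign. The result now follows from
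Lemma~\ref{lem-Z} and Proposition~\ref{periodicity}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Lemmas~\ref{compatible} and~\ref{large}. The same lemmas,
with the inclusion $0\subset V$, identify the homotopy pullback in part (2)
with $H^0(0)$.

The space $H(0)$ is the homotopy fiber of
$\St(\RR P^{15})\to\sN(\RR P^{15})$. Since $\RR P^{15}$ is orientable,
\eqref{surgery} gives
\[
H(0)\simeq\Omega\bL_{15}(\ZZ[\ZZ_2]^+)\simeq\bL_{16}(\ZZ[\ZZ_2]^+)
\simeq\bL_0(\ZZ[\ZZ_2]^+).
\]
On components this equivalence takes $(q,R)$ to the surgery obstruction of $R$,
up to sign. The transfer of that obstruction has the signature of
$\widetilde R$. Here $q^{-1}(D(W))=X$ is contractible, so this signature is
$\delta$. Thus $H^0(0)$ is the union of the components on which
$\tilde\sigma=0$.
\end{proof}

\end{document}
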